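\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}

\title[The $K(\pi,1)$ problem for rank two deformations]{The $K(\pi,1)$ problem for rank two interval deformations of the braid arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new criterion for the complexified complement of a real line arrangement to be aspherical. It comes from a curvature count in which the angles depend on winding numbers, and it applies to affine arrangements that fail Falk's weight test. We use it to classify the aspherical deformations of the rank two braid arrangement whose offsets form intervals. In particular, every extended Shi arrangement of type $A_2$ is $K(\pi,1)$. More generally, the truncated affine arrangement with offsets in an interval $S$ is $K(\pi,1)$ in rank two exactly when $0\in S$. This gives $K(\pi,1)$ line arrangements whose characteristic polynomials have roots arbitrarily far from the real axis.
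\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A real hyperplane arrangement $\A$ has two complements. The real one is a union of convex regions, and the complex one is a connected manifold $M(\A)$. The number of regions equals the total Betti number of $M(\A)$ (see \cite{OT}). The arrangement is called \emph{aspherical}, or $K(\pi,1)$, if the universal cover of $M(\A)$ is contractible. In that case the fundamental group determines the homotopy type, and the regions count the cohomology of this group. For the braid arrangement, the group is the pure braid group.

The regions of \emph{deformations} of the braid arrangement, whose hyperplanes have the form $x_i-x_j=s$, have been studied extensively. Postnikov and Stanley \cite{PS} counted them when $s$ ranges over an interval. Bernardi \cite{bernardi} found a signed formula for arbitrary deformations, which was analyzed tree by tree by Bisain and Hanson \cite{BH} and region by region by Goregaokar and Lin \cite{GL}.

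Much less is known about asphericity. The two classical sources of aspherical arrangements are the simplicial ones \cite{deligne} and the supersolvable ones \cite{FR,terao}. The cones over the nested Ish arrangements counted in \cite{BH} are supersolvable \cite{AST}. The cones over the extended Shi arrangements are free \cite{athanasiadis,yoshinaga}, but in general they belong to neither class, and freeness does not imply asphericity \cite{ER}. For line arrangements there is also Falk's weight test \cite{falk}, which covers factored arrangements \cite{paris}; see \cite{GH} for a related method in higher dimensions. The weight test fails for the Shi arrangements (Remark~\ref{rem:falk}).

In this paper we modify Falk's method so that the angles of a triangle depend on the direction in which a surface winds around each of its sides. The resulting criterion settles the $K(\pi,1)$ problem for all rank two deformations by intervals.

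\subsection{Organization and Main Results}
Section~\ref{sec:background} describes a 2-dimensional model for the universal cover of the complement of a line arrangement. Section~\ref{sec:words} studies the winding numbers that can occur around a vertex of this model. In Section~\ref{sec:criterion} we prove our first main theorem. Call a vertex \emph{double} if it lies on exactly two lines and \emph{multiple} otherwise. Call a bounded triangular region a \emph{tip} if it has a double vertex.

\begin{thm}[Theorem \ref{thm:criterion}]\label{thmA}
Let $\Lc$ be a finite set of lines in $\RR^2$, not all parallel. Suppose that every tip has exactly one double vertex and that no two tips share a side. Suppose also that whenever a tip shares a side $tv$ with another bounded region $Q$, where $v$ is double, both neighbors of $t$ on $Q$ are double. Then $\Lc$ is aspherical.
\end{thm}

In Section~\ref{sec:intervals} we deduce the following classification. Throughout, $[a,b]$ denotes a nonempty interval of integers.

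\begin{thm}[Theorem \ref{thm:intervals}]\label{thmB}
Let $\A$ consist of the hyperplanes $x_i-x_j=s$ with $1\le i<j\le3$ and $s\in[a_{i,j},b_{i,j}]$. Let $p\le q\le r$ be the three lengths $b_{i,j}-a_{i,j}$, and let $h=b_{1,3}-a_{1,2}-a_{2,3}$. Then $\A$ is aspherical if and only if
$$\min(r,p+q)\le h\le\max(r,p+q).$$
\end{thm}

In Section~\ref{sec:truncated} we turn to the truncated affine arrangements $\A_{[-a,b]}(n)$ of \cite{PS}, in which every pair $1\le i<j\le n$ uses the interval $[-a,b]$.

\begin{thm}[Theorem \ref{thm:truncated}]\label{thmC}
The arrangement $\A_{[-a,b]}(3)$ is aspherical if and only if $a,b\ge0$. In particular, all extended Shi arrangements of type $A_2$ are aspherical. For $n\ge4$, the arrangement $\A_{[-a,b]}(n)$ is not aspherical unless $a,b\ge0$ and $|a-b|\le1$.
\end{thm}

For $n=3$, the cones over the ordinary Shi and Catalan arrangements are simplicial, so these two cases follow from \cite{deligne}. We have not found the result for the extended Shi arrangements in the literature. Our positive argument is 2-dimensional, and it does not decide the cases with $n\ge4$ that Theorem~\ref{thmC} leaves aside.

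\section{Background}\label{sec:background}

For a real affine arrangement $\A$ in $\RR^n$, let $M(\A)$ be the complement in $\CC^n$ of the complexified hyperplanes. The complement of the cone over $\A$ is $\CC^*\times M(\A)$, so $\A$ is aspherical exactly when its cone is.

Given finite sets of integers $\bS=(S_{i,j})_{1\le i<j\le n}$, we write $\A_\bS$ for the arrangement of hyperplanes $x_i-x_j=s$ with $s\in S_{i,j}$. If all the sets equal $S$, we write $\A_S(n)$. The \emph{extended Shi arrangements} are those with $S=[1-k,k]$ for some $k\ge1$. When $n=3$ we divide by the direction $(1,1,1)$ and regard $\A_\bS$ as an arrangement of lines in the plane.

To show that an arrangement is not aspherical, we use the following standard facts.

\begin{rem}\label{rem:obstruction}
If $\A$ has rank $\ell$, then $M(\A)$ has the homotopy type of a finite complex of dimension $\ell$ \cite{salvetti}. Hence $\A$ is not aspherical if $\pi_1(M(\A))$ contains $\ZZ^{\ell+1}$. The complement of three affine lines in general position has fundamental group $\ZZ^3$ \cite{hattori}, and so the complement of their cone has fundamental group $\ZZ^4$.
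\end{rem}

\subsection{The Falk Complex}
Until the end of Section~\ref{sec:criterion}, let $\Lc$ be a finite set of lines in $\RR^2$, not all parallel, and let $M=M(\Lc)$. The lines divide the plane into \emph{cells}: vertices, open edges, and open regions. We recall a model for the universal cover $\widetilde M$ that goes back to Falk \cite{falk}, with a proof in the form we need.

For a cell $\sigma$, let $\Lc_\sigma$ be the set of lines containing it. Let $U_\sigma$ be the union of the cells whose closure contains $\sigma$. This set is open and convex, and it meets only the lines of $\Lc_\sigma$. Put
$$M_\sigma=\{z\in M:\re z\in U_\sigma\}.$$
Let $P$ be the set of pairs $(\sigma,C)$, where $C$ is a component of the preimage of $M_\sigma$ in $\widetilde M$. We set $(\sigma,C)\le(\tau,C')$ if $\sigma\subseteq\overline\tau$ and $C'\subseteq C$. The elements below $(\tau,C')$ form a copy of the face poset of $\overline\tau$. Thus the pairs with $\sigma$ bounded are the cells of a polygonal complex $D$, each of whose closed cells is a copy of a bounded closed cell of $\Lc$.

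\begin{prop}\label{prop:model}
Each component $C$ as above is contractible, and $D$ is homotopy equivalent to $\widetilde M$.
\end{prop}

\begin{proof}
Shrinking real parts toward a point of $\sigma$ preserves both $M_\sigma$ and $M(\Lc_\sigma)$, and it carries any compact subset of $M(\Lc_\sigma)$ into $M_\sigma$. So the inclusion $M_\sigma\to M(\Lc_\sigma)$ is a homotopy equivalence. It factors through $M$, so $\pi_1(M_\sigma)$ injects into $\pi_1(M)$. The space $M(\Lc_\sigma)$ is either $\CC^2$ or the product of $\CC^*$ with a punctured projective line, and hence is aspherical. This proves the first claim.

Send $z\in\widetilde M$ to the pair $(\tau,C')$ such that $z\in C'$ and $\tau$ contains the real part of the image of $z$. The preimage of $P_{\ge(\sigma,C)}$ under this map is the contractible open set $C$. By McCord's theorem \cite{mccord}, a map to a poset for which the preimages of all principal upper sets are open and contractible induces a weak equivalence with the order complex. So $\widetilde M$ is homotopy equivalent to the order complex of $P$.

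Since the lines are not all parallel, the boundary of an unbounded region is a connected broken line. The elements of $P$ over unbounded regions are therefore maximal elements with contractible links, and deleting them does not change the homotopy type. The elements over unbounded edges then become maximal, and the link of each is a point. Deleting these too leaves the face poset of $D$.
\end{proof}

\begin{defn}\label{def:winding}
Let $e=(\sigma,C)$ be an edge of $D$, and let $f$ be a real affine equation of the line containing $\sigma$. Choose a continuous branch of $\arg f$ on $C$. Since $f:M_\sigma\to\CC^*$ is a homotopy equivalence, the elements of $P$ strictly above $e$ correspond bijectively to the integers $k$, by way of the sets $\{|\arg f-k\pi|<\pi/2\}\subseteq C$. If two faces $F,F'$ of $D$ containing $e$ correspond to $k$ and $k'$, we define the \emph{winding number}
$$n_e(F,F')=k'-k.$$
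\end{defn}

This number does not depend on $f$ or on the branch, and it changes sign when $F$ and $F'$ are exchanged. It is zero exactly when $F=F'$. It is even exactly when $F$ and $F'$ lie over the same region of $\Lc$.

\begin{defn}
A \emph{spherical diagram} is a cell decomposition of the 2-sphere with a map to $D$ that takes each open cell homeomorphically onto an open cell. It is \emph{reduced} if the faces on the two sides of each edge map to different faces of $D$.
\end{defn}

A polygonal complex with no reduced spherical diagram is aspherical \cite{sieradski,gersten}. By Proposition~\ref{prop:model}, $M$ is therefore aspherical if $D$ has no such diagram.

\section{Winding Numbers at a Vertex}\label{sec:words}

Consider a vertex of a reduced spherical diagram, lying over a vertex $v$ of $\Lc$. Going once around it, we read faces and edges of $D$,
$$F_0,e_1,F_1,e_2,\ldots,e_d,F_d=F_0.$$
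Put $n_i=n_{e_i}(F_{i-1},F_i)$. These integers are nonzero, and their indices are taken modulo $d$. The edges $e_i$ and $e_{i+1}$ lie over consecutive rays of $\Lc_v$. The number of rays is even, so $d$ is even.

\begin{nota}
For a real number $\lambda\ge1$, let
$$L=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix},\qquad R=\begin{pmatrix}1&0\\\lambda&1\end{pmatrix}.$$
\end{nota}

\begin{lem}\label{lem:local}
If $v$ is double, then $d\ge4$. If $v$ lies on $m\ge3$ lines, then for $\lambda=2\cos(\pi/m)$ we have
\begin{equation}\label{eqn:relation}
L^{n_1}R^{-n_2}L^{n_3}\cdots R^{-n_d}=I.
\end{equation}
\end{lem}

\begin{proof}
The sequence of faces and edges determines a loop in one component of the preimage of $M_v$. This component is contractible, so the image of the loop in $M(\Lc_v)$ is null-homotopic. The $i$-th step of the loop makes $n_i$ half-turns about the line under $e_i$, while its real part crosses no other line.

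If $v$ is double, the steps alternate between the two lines, and the total number of half-turns about each line is zero. Each line thus occurs at least twice.

Now let $m\ge3$. The fundamental groupoid of $M(\Lc_v)$, with one base point in each of the $2m$ sectors, has the following presentation \cite{deligne,salvetti}. The generators are the positive half-turns from a sector to an adjacent one. The relations equate the two paths of $m$ generators that lead from a sector to the opposite sector.

Color the rays alternately. Send a generator to $L$ if it crosses a ray with the color of the ray under $e_1$, and to $R^{-1}$ otherwise. Equation~\eqref{eqn:relation} follows once we check that this respects the relations. Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Conjugation by $J$ exchanges $L$ and $R^{-1}$. The matrix $LJ$ has determinant $1$ and trace $-2\cos(\pi/m)$, so $(LJ)^m=\pm I$. The alternating product $LR^{-1}L\cdots$ with $m$ factors therefore equals $(LJ)^mJ^{-m}=\pm J^{-m}$. It is fixed by conjugation by $J$, and so it equals the other alternating product $R^{-1}LR^{-1}\cdots$.
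\end{proof}

A standard argument bounds the length $d$ of such a relation from below \cite{AS}. We will bound a different quantity.

\begin{defn}\label{def:coherent}
Let $(n_1,\ldots,n_d)$ be a cyclic sequence of nonzero integers. The \emph{gap} between $n_i$ and $n_{i+1}$ is \emph{coherent} if $n_in_{i+1}>0$. A \emph{heavy pair} consists of the two gaps next to an entry $n_i$, provided that both are coherent and $|n_i|\ge2$.
\end{defn}

\begin{ex}
For $\lambda=1$, Equation~\eqref{eqn:relation} holds for $(1,1,1,-1,-1,-1)$, which has four coherent gaps. It also holds for $(1,2,1,1,-1,-2,-1,-1)$, which has six coherent gaps and two heavy pairs.
\end{ex}

\begin{lem}\label{lem:coherent}
Suppose that Equation~\eqref{eqn:relation} holds, where $\lambda\ge1$, $d\ge2$ is even, and all $n_i$ are nonzero. Let $c$ be the number of coherent gaps.
\begin{enumerate}
\item The number $c$ is even, and $c\ge4$.
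\item If there is a heavy pair, or if three consecutive gaps are coherent, then $c\ge6$.
\item If the coherent gaps form exactly three disjoint heavy pairs, then two of these pairs are separated only by a single entry, and this entry is $\pm1$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a word in $L,R$ \emph{positive} and a word in $L^{-1},R^{-1}$ \emph{negative}. The matrix of a positive word has nonnegative entries and positive diagonal. If the word is nonempty, the matrix is not diagonal.

A gap is coherent exactly when the two adjacent exponents in \eqref{eqn:relation} have opposite signs. If $c=0$, the word is nonempty and either positive or negative, which is impossible. So the coherent gaps cut the cyclic word into $c$ \emph{blocks}, alternately positive and negative, and $c$ is even.

Conjugation by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ exchanges $L$ and $R$, and conjugation by $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ inverts both. We use these symmetries and cyclic rotation freely.

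(1) Suppose $c=2$. The relation then reads $u=w$, where $u$ and $w$ are positive words that begin with different letters. But $L$ maps the open positive quadrant strictly below the diagonal, and $R$ maps it strictly above. So $u$ and $w$ take different values on $(1,1)$, a contradiction.

(2) We use the identity
\begin{equation}\label{eqn:absorb}
LR^{-n}L=-\begin{pmatrix}n\lambda^2-1&\lambda(n\lambda^2-2)\\ n\lambda&n\lambda^2-1\end{pmatrix}.
\end{equation}
For $n\ge2$, the displayed matrix has nonnegative entries and positive diagonal, and it is not diagonal.

Suppose $c=4$ and there is a heavy pair. By symmetry, the block between its two gaps is $R^{-n}$ with $n\ge2$. The relation then reads $u(LR^{-n}L)u'=w$, where $u,u',w$ are positive words, possibly empty. By \eqref{eqn:absorb}, the left side has no positive entry, a contradiction.

Suppose $c=4$, there is no heavy pair, and three consecutive gaps are coherent. The two blocks between these gaps are single letters, and by symmetry they are $R^{-1}$ and $L$, in this order. The relation then reads $u(LR^{-1}L)=w$ with $u,w$ positive. The first column of $LR^{-1}L$ is $(1-\lambda^2,-\lambda)$. So the first column of $w$ has no positive entry, again a contradiction.

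(3) There are six blocks, and every second one is a single power with exponent at least $2$ in absolute value. By symmetry, these three blocks are negative. If the conclusion fails, each of the three positive blocks has at least two letters. We can then group each negative block with the letter on either side of it, and the three groups are disjoint. Apply \eqref{eqn:absorb} to each group, exchanging $L$ and $R$ where needed. Up to sign, the cyclic word becomes a nonempty product of nonnegative, non-diagonal matrices with positive diagonal. Such a product is not diagonal, which contradicts \eqref{eqn:relation}.
\end{proof}

\section{The Asphericity Criterion}\label{sec:criterion}

In this section we assign angles to the corners of a reduced spherical diagram and compare their sums over faces and over vertices. Angles are measured in units of $\pi/2$.

\begin{defn}\label{def:shielded}
The arrangement $\Lc$ has \emph{shielded tips} if the following hold.
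\begin{enumerate}
\item[(T1)] Every tip has exactly one double vertex.
\item[(T2)] No two distinct tips share a side.
\item[(T3)] If a tip shares a side $tv$ with another bounded region $Q$, where $v$ is double, then both neighbors of $t$ on $Q$ are double.
\end{enumerate}
\end{defn}

\begin{ex}
The Shi arrangement $\A_{[0,1]}(3)$ has four bounded regions. One is a triangle with three triple vertices, and the other three are tips attached to its sides. The remaining sides of the tips border unbounded regions, so the tips are shielded.
\end{ex}

Assume that $\Lc$ has shielded tips, and fix a reduced spherical diagram. We describe its cells by the cells of $\Lc$ under them. Each face is a tip, a \emph{plain triangle} (one whose vertices are all multiple), or a \emph{large face} (one with at least four sides). The corners at a vertex correspond to the gaps of its sequence $(n_1,\ldots,n_d)$, so we may speak of coherent corners. Coherence does not depend on the direction in which we go around the vertex.

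\begin{defn}\label{def:angles}
We assign angles as follows.
\begin{enumerate}
\item Every corner of a large face has angle $1$.
\item A tip has angle $1$ at its double vertex and angle $1/2$ at each of its other two vertices.
\item A corner of a plain triangle has angle $1$ if it is coherent and angle $0$ otherwise.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:faces}
The angles of a face with $k$ sides have sum at most $2(k-2)$.
\end{lem}

\begin{proof}
This is clear for tips and large faces. Let $F$ be a plain triangle. Mark each side $e$ with the sign of $n_e(F,F')$, where $F'$ is the face of the diagram across $e$. A walk around a vertex enters $F$ through one side and leaves through the other. So a corner is coherent exactly when its two sides have different marks. This happens at zero or two corners of a triangle.
\end{proof}

\begin{lem}\label{lem:vertices}
The angles at each vertex have sum at least $4$.
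\end{lem}

\begin{proof}
At a double vertex every angle is $1$, and Lemma~\ref{lem:local} gives at least four corners.

Now consider a multiple vertex, with $c$ coherent corners. Lemma~\ref{lem:coherent} applies to it by Lemma~\ref{lem:local}. Call an edge at this vertex \emph{plain} if its other endpoint is also multiple. A corner of a plain triangle has two plain edges. By (T1), a corner of a tip has exactly one.

If there are plain edges, they cut the cyclic sequence of corners into intervals. Call such an interval a \emph{window} if it contains a corner of a tip. Windows have the following two properties.
\begin{enumerate}
\item[(a)] A window has $k\ge2$ corners, and their angles have sum at least $k-1$. Indeed, a window contains no corner of a plain triangle, and only its first and last corners can belong to tips.
\item[(b)] If $k=2$, then both corners lie over the same tip, and the edge between them has even winding number. Indeed, one corner belongs to a tip, and the common edge leads to a double vertex. The other corner has a plain edge, so by (T3) it cannot lie over the region on the opposite side of the common edge.
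\end{enumerate}

Call a window \emph{full} if all its corners are coherent, and let $w$ be the number of full windows. Every coherent corner outside the windows has angle $1$. By (a), the angle sum of a window that is not full is at least its number of coherent corners, and a full window falls short of this by at most $1$. So the sum of all the angles is at least $c-w$. It remains to show that $c-w\ge4$.

If $w=0$, this is Lemma~\ref{lem:coherent}(1). By (b), a full window either contains three consecutive coherent gaps or is a heavy pair. So if $w\in\{1,2\}$, the claim follows from Lemma~\ref{lem:coherent}(2).

Suppose $w\ge3$. Since $c\ge2w$, the claim holds unless $w=3$ and $c=6$. In that case the coherent gaps form three disjoint heavy pairs, and all six of these corners belong to tips. By Lemma~\ref{lem:coherent}(3), two of them share an edge with winding number $\pm1$. They then lie over two distinct tips with a common side, which contradicts (T2).
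\end{proof}

\begin{thm}[Theorem \ref{thmA}]\label{thm:criterion}
If $\Lc$ has shielded tips, then $\Lc$ is aspherical.
\end{thm}

\begin{proof}
Suppose $D$ has a reduced spherical diagram with $V$ vertices, $E$ edges, and $F$ faces. By Lemma~\ref{lem:vertices}, the sum of all the angles is at least $4V$. By Lemma~\ref{lem:faces} and Euler's formula, it is at most $4E-4F=4V-8$. So no such diagram exists, and $M$ is aspherical.
\end{proof}

\section{Interval Deformations}\label{sec:intervals}

After an affine change of coordinates, a rank two deformation of the braid arrangement consists of the lines
$$x\in X,\qquad y\in Y,\qquad z\in Z$$
in a plane $x+y+z=h$, where $X,Y,Z$ are finite sets. We denote this arrangement by $\Lc(X,Y,Z;h)$. Its vertices are double or triple.

We first treat two cases that need no assumption on the sets. The first is the usual fibration argument, and the second is a form of the well-known simple triangle obstruction.

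\begin{prop}\label{prop:easy}
Let $W=\{h-x-y:x\in X,\ y\in Y\}$.
\begin{enumerate}
\item If $W\subseteq Z$, then $\Lc(X,Y,Z;h)$ is aspherical.
\item If $W\not\subseteq Z$ and $Z\not\subseteq W$, then $\Lc(X,Y,Z;h)$ is not aspherical.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M'$ be the complexified complement of the $x$-lines and $y$-lines. The fiber of the map $z:M'\to\CC$ is the complex $x$-axis punctured at $X$ and at $h-z-Y$. These punctures are distinct for $z\notin W$, so the map is a fiber bundle over $\CC\setminus W$. The complement $M$ of the whole arrangement is the preimage of $\CC\setminus Z$. In case (1), $M$ is therefore a bundle with aspherical base and fiber.

In case (2), choose $z_0\in Z\setminus W$ and $z_1=h-x_1-y_1\in W\setminus Z$, where $x_1\in X$ and $y_1\in Y$. For small $\varepsilon>0$, choose a closed topological disk in $\CC$ that contains $z_0$ and $z_1+\varepsilon$ in its interior and contains no other point of $W\cup Z$. The bundle is trivial over this disk. So a homeomorphism of $\CC$ that is supported in the disk and takes $z_0$ to $z_1+\varepsilon$ lifts to $M'$. We may thus replace $z_0$ by $z_1+\varepsilon$ without changing $M$ up to homeomorphism.

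Let $N_\varepsilon$ be the complement of the three lines $x=x_1$, $y=y_1$, and $z=z_1+\varepsilon$. Choose a homotopy equivalence from a finite complex $K$ to $N_1$, and scale it by $\varepsilon$ about the point $(x_1,y_1,z_1)$. No other line of the arrangement passes through this point, so for small $\varepsilon$ the resulting equivalence $K\to N_\varepsilon$ factors through $M$. Hence $\pi_1(M)$ contains $\ZZ^3$, and Remark~\ref{rem:obstruction} applies.
\end{proof}

\begin{lem}\label{lem:hexagon}
Let $p,q,r\ge1$ and $h$ be integers with
$$\max(p,q,r)\le h\le\min(p+q,\,p+r,\,q+r).$$
Then $\Lc([0,p],[0,q],[0,r];h)$ has shielded tips.
\end{lem}

\begin{proof}
The hypothesis is symmetric in the three coordinates. It is also preserved by the reflection $(x,y,z)\mapsto(p-x,q-y,r-z)$, which replaces $h$ by $p+q+r-h$. A triangular region has one side in each direction, so up to this reflection it has the form
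$$T=\{x>i,\ y>j,\ z>k\},\qquad \delta:=h-i-j-k\ge1.$$
If $i<p$, then the line $x=i+1$ belongs to the arrangement and cannot cut $T$. In that case $\delta=1$, and the vertex opposite the side $x=i$ is triple. So this vertex can be double only if $i=p$, and likewise for the other two vertices.

If $T$ had two double vertices, we could assume that $i=p$ and $j=q$. Then $h=p+q+k+\delta>p+q$, which is false. This proves (T1).

Suppose $T$ shares a side with another triangular region $T'$, say the side on $z=k$. Then
$$T'=\{x<i+\delta,\ y<j+\delta,\ z<k\}.$$
So both endpoints of the common side are triple. If $T$ is a tip, it follows that $k=r$. If $T'$ is a tip, then $k=0$ by reflection. Since $r\ge1$, this proves (T2).

Finally, consider an edge that joins two triple vertices, say $(i,j+\delta,k)$ and $(i+\delta,j,k)$ with $\delta\ge1$. The line $x=i+1$ belongs to the arrangement, so $\delta=1$. The lines $x=i,i+1$ and $y=j,j+1$ then cut out a triangular region on each side of the edge. Now if (T3) failed, the region $Q$ would have such an edge, and so it would be a triangle. It would share with the tip a side that has a double endpoint, which the previous paragraph excludes.
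\end{proof}

\begin{thm}[Theorem \ref{thmB}]\label{thm:intervals}
Let $n=3$ and $S_{i,j}=[a_{i,j},b_{i,j}]$. Let $p\le q\le r$ be the numbers $b_{i,j}-a_{i,j}$, and let $h=b_{1,3}-a_{1,2}-a_{2,3}$. Then $\A_\bS$ is aspherical if and only if $\min(r,p+q)\le h\le\max(r,p+q)$.
\end{thm}

\begin{proof}
The three functions
$$x_1-x_2-a_{1,2},\qquad x_2-x_3-a_{2,3},\qquad b_{1,3}-(x_1-x_3)$$
have sum $h$. Taken in a suitable order, they identify $\A_\bS$ with $\Lc([0,p],[0,q],[0,r];h)$. In the notation of Proposition~\ref{prop:easy}, we have $W=[h-p-q,h]$ and $Z=[0,r]$. So $W\subseteq Z$ means that $p+q\le h\le r$, and $Z\subseteq W$ means that $r\le h\le p+q$.

If neither inclusion holds, the arrangement is not aspherical by Proposition~\ref{prop:easy}(2). If the first holds, it is aspherical by Proposition~\ref{prop:easy}(1). If only the second holds, then $r<p+q$, which forces $p\ge1$. The arrangement is then aspherical by Lemma~\ref{lem:hexagon} and Theorem~\ref{thm:criterion}.
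\end{proof}

\begin{cor}
For any three intervals $[a_{i,j},b_{i,j}]$, the rank two deformation with offsets $[a_{i,j}-k,b_{i,j}+k]$ is aspherical for all sufficiently large $k$.
\end{cor}

\begin{proof}
The numbers $r$, $h$, and $p+q$ increase by $2k$, $3k$, and $4k$, respectively.
\end{proof}

\section{Truncated Affine Arrangements}\label{sec:truncated}

\begin{thm}[Theorem \ref{thmC}]\label{thm:truncated}
Let $a,b$ be integers with $a+b\ge0$.
\begin{enumerate}
\item The arrangement $\A_{[-a,b]}(3)$ is aspherical if and only if $a,b\ge0$.
\item If $n\ge4$ and $\A_{[-a,b]}(n)$ is aspherical, then $a,b\ge0$ and $|a-b|\le1$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Apply Theorem~\ref{thm:intervals} with $p=q=r=a+b$ and $h=2a+b$.

(2) The map between complements that forgets $x_n$ has a continuous section, given by
$$x_n=1+|a|+|b|+|x_1|+\cdots+|x_{n-1}|.$$
A retract of an aspherical space is aspherical. So $\A_{[-a,b]}(4)$ and $\A_{[-a,b]}(3)$ are aspherical, and $a,b\ge0$ by (1).

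Suppose $|a-b|\ge2$. Negating the coordinates if necessary, we may assume that $b\ge a+2$. At the point $(1,a+2,0,a+1)$, the differences $x_1-x_2$ and $x_3-x_4$ both equal $-a-1$. The hyperplanes of $\A_{[-a,b]}(4)$ through this point are therefore exactly
$$x_1-x_3=1,\qquad x_1-x_4=-a,\qquad x_2-x_3=a+2,\qquad x_2-x_4=1.$$
They form a rank three arrangement in which any three hyperplanes are independent, that is, the cone over three lines in general position. By scaling toward the point, its complement is a homotopy retract of the full complement. So the fundamental group for the rank three arrangement $\A_{[-a,b]}(4)$ contains $\ZZ^4$, which contradicts Remark~\ref{rem:obstruction}.
\end{proof}

The characteristic polynomial of a supersolvable, factored, or free arrangement has only integer roots. The next corollary shows how far an aspherical line arrangement can be from these classes.

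\begin{cor}
There are aspherical real line arrangements whose characteristic polynomials have roots with arbitrarily large imaginary part.
\end{cor}

\begin{proof}
Let $a,b\ge0$ and $N=a+b+1$. The aspherical line arrangement $\A_{[-a,b]}(3)$ has $3N$ lines, $3N^2$ crossing pairs of lines, and $N^2-\binom{a+1}2-\binom{b+1}2$ triple vertices. Its characteristic polynomial, which is also computed in \cite{PS}, is therefore
$$\chi(t)=t^2-3Nt+2N^2+\binom{a+1}2+\binom{b+1}2.$$
The roots are $\tfrac12\bigl(3N\pm\sqrt{1-(a-b)^2}\bigr)$.
\end{proof}

\begin{rem}\label{rem:falk}
The dependence on winding numbers in Definition~\ref{def:angles} is necessary. In Falk's test, each corner of a bounded region of $\Lc$ has one fixed angle. The test requires the inequality of Lemma~\ref{lem:faces}. It also forces each angle at a double vertex to be at least $1$, and any three consecutive angles at a triple vertex to have sum at least $2$.

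In the extended Shi arrangement $\A_{[1-k,k]}(3)$, the lines $x_1-x_2=k$, $x_2-x_3=k$, and $x_1-x_3=1-k$ meet pairwise in double vertices. Consider the triangle they bound, subdivided by the other lines. Under the conditions above, each of its three extreme points has curvature at most $1$, and no face or other vertex has positive curvature. But the total curvature of a disk is $4$. So this affine arrangement admits no such choice of fixed angles.
\end{rem}

\end{document}
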